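\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\prop}{\mathsf{prop}}
\newcommand{\calL}{\mathcal L}

\title{\Large Optimal Guarantees for Class-Fair Online Matching\\ and Online Correlated Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online bipartite matching in which the offline agents form classes and every class must receive a fair share. For indivisible items we give a non-wasteful randomized algorithm that guarantees each class a $1-1/e$ fraction of its proportional share. This is optimal for every number of classes. It closes the gap left by the $0.593$ guarantee of [Hosseini, Huang, Igarashi and Shah, AAAI 2023]. A variant that may leave items unassigned attains $1-1/e$ for class proportionality and class envy-freeness together. The main ingredient is a version of Ranking that chooses new weights for the agents at every arrival. It also gives a multiway online correlated selection scheme whose discounted probability of missing an element is at most $1/e$, which is again optimal.
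\end{abstract}

\section{Introduction}

Online bipartite matching models the allocation of goods that cannot be stored. A set $A$ of $n$ agents is known in advance, and items $t=1,\dots,T$ arrive one by one. Item $t$ reveals the set $N_t\subseteq A$ of agents who like it. It must then be given to an unmatched agent of $N_t$, or it is lost. The sequence, including its length, is fixed in advance and unknown to the algorithm. If only the number of matched agents counts, the optimal competitive ratio is $1-1/e$, attained by the Ranking algorithm of Karp, Vazirani and Vazirani~\cite{KVV90}.

Often the agents belong to classes $A_1,\dots,A_k$, such as the communities served by one food bank, and a large matching may neglect a class entirely. In this paper we show that the ratio $1-1/e$ can be guaranteed to all classes at once, each measured against its own share of the items.

\subsection{Previous Work}\label{sec:previous}
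We review the fairness problem first, and then the rounding tool behind its best known algorithm.
\medskip

\noindent{\bf Class Fairness.}\ The model is due to Hosseini, Huang, Igarashi and Shah~\cite{HHIS24}. The classes partition $A$. Let $V_j$ be the number of matched agents of $A_j$, and let $Y_j\in\{0,1\}^T$ indicate the items they receive. For a fractional bundle $y\in[0,1]^T$, let $V_j^*(y)$ be the size of a largest fractional matching between $A_j$ and the items that uses at most $y_t$ of each item $t$. The function $V_j^*$ is monotone and concave.

The \emph{proportional share} $\prop_j$ is the most that class $j$ can secure by dividing the items fractionally into $k$ bundles and taking the bundle it values least. By concavity the equal division is best, so
\[
  \prop_j=V_j^*(1/k,\dots,1/k).
\]
One may instead allow only the divisions that come from fractional matchings. This can only lower the share, and our results, including the impossibility result, hold for both versions.

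A randomized algorithm is \emph{$\alpha$-class proportional} ($\alpha$-CPROP) if $\E[V_j]\ge\alpha\cdot\prop_j$ for every $j$. It is \emph{$\alpha$-class envy-free} ($\alpha$-CEF) if $\E[V_j]\ge\alpha\cdot\E[V_j^*(Y_{j'})]$ for all $j,j'$. It is \emph{non-wasteful} if it never loses an item that an unmatched agent likes. A non-wasteful algorithm outputs a maximal matching, which has at least half the maximum size.

For divisible items, Hosseini et al.\ gave a non-wasteful algorithm that is $(1-1/e)$-CPROP and $(1-1/e)$-CEF, and showed that the first ratio is optimal. For indivisible items they obtained a randomized $0.593$-CPROP algorithm. Hajiaghayi et al.~\cite{HJSSS24} later gave a non-wasteful randomized algorithm that is $1/2$-CEF and $1/2$-CPROP. To our knowledge, the optimal CPROP ratio for indivisible items has remained open between $0.593$ and $1-1/e\approx0.632$.
\medskip

\noindent{\bf Online Correlated Selection.}\ The constant $0.593$ comes from rounding. In \emph{multiway semi-OCS}, introduced by Gao et al.~\cite{GHHNYZ21}, round $t$ presents masses $x_{at}\ge0$ with $\sum_a x_{at}\le1$, and one element is selected at once. The goal is that an element which has collected much mass is unlikely to have been missed in all rounds so far. Gao et al.\ showed that an element of total mass $y$ can be missed with probability at most
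\[
  p(y)=\exp\Big(-y-\tfrac12y^2-\tfrac{4-2\sqrt3}{3}\,y^3\Big).
\]
The resulting ratio is one minus a discounted miss probability, namely $1-\int_0^\infty e^{-y}p(y)\,dy\approx0.593$. Independent selection makes this integral $1/2$. The ideal curve $\max\{1-y,0\}$ would make it $1/e$.

\subsection{Our Results}
Throughout the paper, $\Gamma=1-1/e$.

\begin{theorem}[Sections~\ref{sec:scheme}--\ref{sec:fair}]\label{thm:cprop}
There is a non-wasteful $\Gamma$-CPROP randomized online algorithm for indivisible items. For every $k\ge1$, no online algorithm for $k$ classes has a larger CPROP ratio.
\end{theorem}

Thus indivisibility costs nothing for class proportionality. The guarantee extends to weighted agents, overlapping classes, and unequal entitlements that change from item to item; see Theorem~\ref{thm:general}.

\begin{theorem}[Sections~\ref{sec:scheme}--\ref{sec:fair}]\label{thm:cef}
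There is a randomized online algorithm for indivisible items that is both $\Gamma$-CPROP and $\Gamma$-CEF.
\end{theorem}

This second algorithm may lose an item that an unmatched agent likes. We do not improve the CEF ratio of non-wasteful algorithms. Table~\ref{table:results} compares the guarantees.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c}
Requirement (indivisible items) & Previous ratio & This paper & Upper bound\\
\hline\hline
CPROP & $0.593$ \cite{HHIS24} & $1-1/e$ & $1-1/e$\\
\hline
CPROP and CEF with the same ratio & $1/2$ \cite{HJSSS24} & $1-1/e$ & $1-1/e$
\end{tabular}
\caption{Fairness ratios of randomized online algorithms.}
\label{table:results}
\end{table}

\begin{theorem}[Section~\ref{sec:ocs}]\label{thm:ocs}
There is a multiway semi-OCS such that, for every input and every element $a$,
\begin{equation}\label{eq:ocs}
  \sum_{t=1}^T x_{at}\Big(\prod_{s<t}(1-x_{as})\Big)\Pr[\text{$a$ is not selected in rounds $1,\dots,t$}]\ \le\ \frac1e .
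\end{equation}
The constant $1/e$ cannot be reduced.
\end{theorem}

The left side of~\eqref{eq:ocs} is the discrete form of $\int e^{-y}p(y)\,dy$. So the value of the ideal curve is attained, with no assumption that the masses are small. Unlike the bound of Gao et al., ours is an average over time and is not a function of the total mass alone.

Each of the three algorithms has an explicit version that loses an arbitrarily small $\delta>0$ in the constant. It processes item $t$ with $\mathrm{poly}(t,n,k,1/\delta)$ operations on real numbers. The exact constants follow by a compactness argument, and we claim no running time for the limiting algorithms.

\subsection{Our Techniques}
We do not compute a fractional matching and then round it. We work directly with the random ranks of Ranking.
\medskip

\noindent{\bf One Inequality per Arrival.}\ In vertex-weighted Ranking~\cite{AGKM11}, agent $a$ draws a uniform rank $U_a\in[0,1]$ and bids its weight times $1-e^{U_a-1}$. The analysis of Devanur, Jain and Kleinberg~\cite{DJK13} controls one weighted sum over the agents. A single sum does not give fairness. Suppose that one item is liked by one agent of the first class and by $m$ agents of the second. With equal weights the first class wins with probability $1/(m+1)$, although its share is $1/2$. The class in need of protection is not known in advance.

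Our starting point is that the argument of~\cite{DJK13} gives an inequality about a single arrival, in which only the weights used \emph{at that arrival} appear. The earlier items may have been allocated with entirely different weights. All we need is that the weights are independent of the ranks, and that the ranks never change.
\medskip

\noindent{\bf From Weighted Sums to All Classes.}\ At each arrival, the primal--dual analysis of each class requires a few inequalities that are linear in the allocation probabilities. By the observation above, every nonnegative combination of these inequalities is satisfied by some choice of weights. This is the situation of Blackwell's approachability theorem~\cite{Blackwell56}: a random choice of weights then satisfies all of them together, up to an arbitrarily small error. We find this choice by running the multiplicative weights method~\cite{FS97} on simulated ranks. The true ranks take no part in the simulation, which keeps the weights independent of them. For envy-freeness we add inequalities that limit the probability that a class receives the item. Their multipliers act as reserve prices.

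\subsection{Other Related Work}
Online correlated selection was introduced by Fahrbach et al.~\cite{FHTZ22} for edge-weighted matching with free disposal. Their ratio was improved in~\cite{GHHNYZ21,BC21,HPYZ26,FH26}, and the best known is $0.6$~\cite{FH26}. That application needs guarantees for arbitrary subsets of the rounds. Theorem~\ref{thm:ocs} concerns prefixes only and does not apply to it.

Another line of work rounds a fractional matching online, either without loss under extra constraints~\cite{BNW23}, or while keeping a constant fraction of every edge's value~\cite{NSW25,HLRV26}. Composing a lossy rounding with a fractional algorithm multiplies the two ratios, so it does not yield $1-1/e$. See~\cite{HTW24} for a survey of online matching.

\subsection{Organization of the Paper}
Section~\ref{sec:scheme} presents the selection algorithm and its analysis. Section~\ref{sec:fair} derives Theorems~\ref{thm:cprop} and~\ref{thm:cef}, and Section~\ref{sec:ocs} derives Theorem~\ref{thm:ocs}. Two standard lemmas are proved in the appendix.

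\section{Selection Algorithm with Simultaneous Guarantees}\label{sec:scheme}

We work in a more general setting. There are $k$ \emph{objectives}. Objective $j$ is a vector $w^j\in[0,1]^A$, known in advance. Along with $N_t$, item $t$ reveals \emph{shares} $x_{1t},\dots,x_{kt}\ge0$ with $\sum_jx_{jt}\le1$. An agent is \emph{free} as long as it is unmatched.

The algorithm has two versions. The \emph{plain} version makes no further assumption. The \emph{capped} version assumes a partition $A_1,\dots,A_k$ of $A$ such that $w^j$ vanishes outside $A_j$. Both have a parameter $\epsilon\in(0,1)$. We put $\epsilon_t=\epsilon/(t(t+1))$, so that $\sum_t\epsilon_t\le\epsilon$.

\begin{theorem}\label{thm:scheme}
There is a randomized online algorithm, using $\mathrm{poly}(t,n,k,1/\epsilon)$ operations for item $t$, with the following guarantee. For every input there are nonnegative numbers $P_a(t)$ and $D_a(t)$ that satisfy the properties below.
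\begin{enumerate}[label=(\thetheorem\alph*),leftmargin=*]
\item\label{p:account} {\bf (Accounting)} For every agent $a$ we have $\Gamma=D_a(0)\ge D_a(1)\ge\dots\ge D_a(T)$. Moreover, for every $t$,
\[
  \Pr[\text{$a$ is matched after item $t$}]=\Gamma-D_a(t)+\sum_{s\le t}P_a(s),
\]
and $D_a(t)\le\Pr[\text{$a$ is free after item $t$}]$.
\item\label{p:pay} {\bf (Payment to Every Objective)} For every item $t$, objective $j$ and agent $a\in N_t$,
\[
  \sum_{a'\in A}w^j_{a'}P_{a'}(t)\ \ge\ x_{jt}\,w^j_aD_a(t)-\epsilon_t .
\]
\item\label{p:nw} {\bf (No Waste)} The plain version is non-wasteful.
\item\label{p:cap} {\bf (Caps)} In the capped version, item $t$ goes to $A_j$ with probability at most $x_{jt}+\epsilon_t$, for all $t$ and $j$.
\end{enumerate}
\end{theorem}

\subsection{Sketch of Selection Algorithm}
Let $h(u)=e^{u-1}$. The only special property of this function that we use is
\begin{equation}\label{eq:h}
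  \int_z^1h(u)\,du=1-h(z)\qquad\text{for all }z\in[0,1].
\end{equation}
In particular, $\int_0^1h(u)\,du=\Gamma$.

When an agent of rank $u$ is matched, we split the unit of value as in~\cite{DJK13}. The agent keeps $h(u)$ and pays $1-h(u)$ to the item. Then $P_a(t)$ will be the expected payment of $a$ to item $t$. The \emph{deficit} $D_a(t)$ will be the amount by which the expected value kept by $a$ is still short of $\Gamma$.

Each item is sold by an auction in which the payments are scaled by weights. To set the weights, the algorithm replays the whole history many times with fresh ranks. After each replay it shifts weight toward the inequalities of Theorem~\ref{thm:scheme} that did badly. It then picks one of the weight vectors it tried, uniformly at random, and runs that auction with the true ranks.

\subsection{Formal Description of Selection Algorithm}

\begin{definition}\label{def:rule}
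A \emph{rule} for item $t$ consists of numbers $\gamma_a,c_a\ge0$ for $a\in N_t$. Given ranks $u\in[0,1]^A$, the \emph{score} of $a\in N_t$ is $\gamma_a(1-h(u_a))-c_a$. The rule gives the item to the free agent of $N_t$ with the highest score, provided that this score is nonnegative. Ties are broken by a fixed order on $A$. If there is no such agent, the item is lost. The \emph{price} $\theta$ is the score of the winner, or $0$ if the item is lost.
\end{definition}

At the start, the algorithm draws the \emph{true ranks} $U$ uniformly from $[0,1]^A$. It stores the rules $\rho_1,\dots,\rho_{t-1}$ that it has used so far. If $N_t=\emptyset$, it uses the empty rule, and Properties~\ref{p:pay} and~\ref{p:cap} are trivial for item $t$. Otherwise it performs three steps.
\medskip

\noindent{\bf Step 1: Setting Up the Constraints.}\ Let $\calL$ consist of the pairs $(j,a)$ with $j\in[k]$ and $a\in N_t$. In the capped version, $\calL$ also contains the indices $j\in[k]$. In both cases $|\calL|\le k(n+1)$.

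For a rule $\rho$ and ranks $u$, we define the \emph{slack vector} $\sigma(\rho,u)\in[-1,1]^{\calL}$. Run the rules $\rho_1,\dots,\rho_{t-1},\rho$ on the first $t$ items with ranks $u$, and let $a^*$ be the winner of item $t$. Put
\begin{align*}
  \sigma_{(j,a)}(\rho,u)&=w^j_{a^*}\big(1-h(u_{a^*})\big)-x_{jt}\,w^j_a\,h(u_a)\cdot\one[\text{$a$ is free after item $t$}],\\
  \sigma_j(\rho,u)&=x_{jt}-\one[a^*\in A_j].
\end{align*}
The terms involving $a^*$ are $0$ if the item is lost.

Each probability vector $\lambda$ on $\calL$ determines a rule $\rho(\lambda)$, given by
\[
  g_j=\sum_{a\in N_t}\lambda_{(j,a)},\qquad \gamma_a=\sum_{j}g_jw^j_a,\qquad c_a=\lambda_j\ \text{ for }a\in A_j .
\]
In the plain version we set all $\lambda_j$ and all $c_a$ to $0$.
\medskip

\noindent{\bf Step 2: Simulating with Fresh Ranks.}\ Let $R=\lceil2\ln(k(n+1))/\epsilon_t^2\rceil$. For $r=1,\dots,R$, let $\lambda^r$ be the probability vector on $\calL$ with
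\[
  \lambda^r_\ell\ \propto\ \exp\Big(-\epsilon_t\sum_{q<r}\xi^q_\ell\Big).
\]
Draw $U^r$ uniformly from $[0,1]^A$, independently of everything else, and set $\xi^r=\sigma(\rho(\lambda^r),U^r)$.
\medskip

\noindent{\bf Step 3: Assigning the Item.}\ Choose $r\in[R]$ uniformly at random and set $\rho_t=\rho(\lambda^r)$. Assign item $t$ by the rule $\rho_t$, using the true ranks and the true set of free agents.
\medskip

One simulation takes $O((t+k)n)$ operations, which gives the running time in Theorem~\ref{thm:scheme}. The choice of $\rho_t$ uses only the input, the earlier rules and fresh random numbers. Hence we have:

\begin{observation}\label{obs:independent}
The sequence $\rho_1,\dots,\rho_T$ is independent of the true ranks $U$.
\end{observation}

\subsection{The Analysis of Selection Algorithm}

We define
\begin{align*}
  P_a(t)&=\E\big[(1-h(U_a))\cdot\one[\text{$a$ receives item $t$}]\big],\\
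  D_a(t)&=\E\big[h(U_a)\cdot\one[\text{$a$ is free after item $t$}]\big],
\end{align*}
where the expectations are over all the randomness of the algorithm. Since $\E[h(U_a)]=\Gamma$, we have $\E[h(U_a)\cdot\one[\text{$a$ is matched after item $t$}]]=\Gamma-D_a(t)$. Together with $0\le h\le1$, this gives Property~\ref{p:account}. In the plain version all scores are nonnegative, which gives Property~\ref{p:nw}.

For the other two properties, we first study an arbitrary fixed sequence of rules. The next claim is the usual monotonicity of Ranking~\cite{KVV90,BM08,DJK13}. We check that it survives when the rule changes from item to item.

\begin{claim}\label{claim:monotone}
Fix rules for the first $t$ items, ranks $u$ and an agent $a$. Compare the full run with the run in which $a$ is deleted.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item As long as $a$ is free in the full run, the two runs make the same assignments.
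\item At every time, each agent that is free in the run without $a$ is also free in the full run.
\end{enumerate}
\end{claim}
\begin{proof}
Deleting a candidate who does not win leaves the outcome of a rule unchanged. This gives (i).

We prove (ii) by induction on the items. Suppose that it holds before some item. It can only fail if the full run gives the item to an agent $a'$ that is free in both runs. In that case $a'$ has a nonnegative score and is the best candidate of the full run. By induction, the candidates of the other run form a subset that contains $a'$, and they have the same scores and tie-breaking order. So $a'$ wins there too, and (ii) is preserved.
\end{proof}

The following inequality is the heart of the analysis. The rules for the earlier items do not appear in it.

\begin{lemma}\label{lemma:price}
Fix arbitrary rules for the first $t$ items, and let $(\gamma,c)$ be the last one. Run them with uniformly random ranks $U$, and let $\theta$ be the price of item $t$. Then for every $a\in N_t$,
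\[
  \gamma_a\cdot\E\big[h(U_a)\cdot\one[\text{$a$ is free after item $t$}]\big]\ \le\ \E[\theta]+c_a .
\]
\end{lemma}
\begin{proof}
Condition on the ranks of all agents other than $a$. Let $\theta^-\ge0$ be the price of item $t$ in the run without $a$. It does not depend on $U_a$. The price is the maximum of $0$ and the scores of the free agents of $N_t$. So Claim~\ref{claim:monotone}(ii) gives $\theta\ge\theta^-$ for every value of $U_a$.

Suppose that $a$ is free after item $t$. By Claim~\ref{claim:monotone}(i) we then have $\theta=\theta^-$. As $a$ was a candidate for item $t$, its score is at most this price. Hence $U_a$ lies in the set
\[
  \big\{u\in[0,1]:\ \gamma_a(1-h(u))\le\theta^-+c_a\big\}.
\]
Since $h$ is continuous and increasing with $h(1)=1$, this set is a nonempty interval $[z,1]$. By~\eqref{eq:h}, the conditional expectation of $\gamma_ah(U_a)\cdot\one[\text{$a$ is free after item $t$}]$ is therefore at most
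\[
  \gamma_a\int_z^1h(u)\,du=\gamma_a(1-h(z))\le\theta^-+c_a .
\]
We finish by using $\theta^-\le\theta$ and removing the conditioning.
\end{proof}

Next we show that the rule $\rho(\lambda)$ satisfies the combination of the constraints with coefficients $\lambda$.

\begin{lemma}\label{lemma:combination}
Fix $\rho_1,\dots,\rho_{t-1}$ and a probability vector $\lambda$ on $\calL$. For uniformly random ranks $U$,
\[
  \E\big[\langle\lambda,\sigma(\rho(\lambda),U)\rangle\big]\ge0 .
\]
\end{lemma}
\begin{proof}
Consider the run with the rules $\rho_1,\dots,\rho_{t-1},\rho(\lambda)$. Let $\theta$ be the price of item $t$, and let $d_a=\E[h(U_a)\cdot\one[\text{$a$ is free after item $t$}]]$. If the item has a winner $a^*$, the terms of $\langle\lambda,\sigma\rangle$ that involve $a^*$ add up to
\[
  \sum_jg_jw^j_{a^*}\big(1-h(U_{a^*})\big)-c_{a^*}=\gamma_{a^*}\big(1-h(U_{a^*})\big)-c_{a^*}=\theta .
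\]
If the item is lost, they add up to $0=\theta$. Therefore
\begin{equation}\label{eq:combination}
  \E\big[\langle\lambda,\sigma\rangle\big]=\E[\theta]-\sum_jx_{jt}B_j,
  \qquad\text{where}\quad B_j=\sum_{a\in N_t}\lambda_{(j,a)}w^j_ad_a-\lambda_j .
\end{equation}

We claim that $B_j\le\E[\theta]$ for every $j$. Choose $a\in N_t$ that maximizes $w^j_ad_a$. If this maximum is $0$, then $B_j\le0\le\E[\theta]$. Otherwise $w^j_a>0$. In the capped version this means that $a\in A_j$, so $c_a=\lambda_j$ in both versions. Using $g_jw^j_a\le\gamma_a$ and Lemma~\ref{lemma:price}, we get
\[
  B_j\ \le\ g_jw^j_ad_a-\lambda_j\ \le\ \gamma_ad_a-c_a\ \le\ \E[\theta].
\]
This proves the claim. Since $\sum_jx_{jt}\le1$ and $\E[\theta]\ge0$, the right side of~\eqref{eq:combination} is nonnegative.
\end{proof}

To pass from combinations to individual constraints, we use the regret bound of the multiplicative weights method~\cite{FS97}. Its proof is in the appendix.

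\begin{lemma}\label{lemma:hedge}
Let $\eta>0$ and $\xi^1,\dots,\xi^R\in[-1,1]^{\calL}$. Let $\lambda^r$ be the probability vector with $\lambda^r_\ell\propto\exp(-\eta\sum_{q<r}\xi^q_\ell)$. Then for every $\ell\in\calL$,
\[
  \frac1R\sum_{r=1}^R\xi^r_\ell\ \ge\ \frac1R\sum_{r=1}^R\langle\lambda^r,\xi^r\rangle-\frac{\ln|\calL|}{\eta R}-\frac\eta2 .
\]
\end{lemma}

\paragraph{Proof of Properties~\ref{p:pay} and~\ref{p:cap}.}
Fix an item $t$ with $N_t\ne\emptyset$ and an index $\ell\in\calL$. Condition on $\rho_1,\dots,\rho_{t-1}$. The vector $\lambda^r$ is determined by $U^1,\dots,U^{r-1}$, so it is independent of $U^r$. Lemma~\ref{lemma:combination} then gives $\E[\langle\lambda^r,\xi^r\rangle]\ge0$ for every $r$. We apply Lemma~\ref{lemma:hedge} with $\eta=\epsilon_t$. By the choice of $R$,
\[
  \frac1R\sum_{r=1}^R\E[\xi^r_\ell]\ \ge\ -\frac{\ln|\calL|}{\epsilon_tR}-\frac{\epsilon_t}2\ \ge\ -\epsilon_t .
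\]

By Observation~\ref{obs:independent}, the true ranks are still uniform under our conditioning, and they are not used in Step~2. So $(\lambda^r,U)$ has the same distribution as $(\lambda^r,U^r)$. Since Step~3 chooses $r$ uniformly,
\[
  \E[\sigma_\ell(\rho_t,U)]=\frac1R\sum_{r=1}^R\E\big[\sigma_\ell(\rho(\lambda^r),U^r)\big]=\frac1R\sum_{r=1}^R\E[\xi^r_\ell]\ \ge\ -\epsilon_t .
\]
Now remove the conditioning. The run that defines $\sigma(\rho_t,U)$ is the true run of the algorithm. Thus the last inequality is Property~\ref{p:pay} when $\ell=(j,a)$, and Property~\ref{p:cap} when $\ell=j$. This completes the proof of Theorem~\ref{thm:scheme}.

\subsection{Removing the Error Term}
The following lemma, proved in the appendix, lets us pass to $\epsilon=0$ in all applications. Fix the agents, the objectives and, in the capped version, the partition. By a \emph{requirement} we mean an inequality $\E[f(M)]\ge0$, where $M$ is the matching produced on one particular finite input and $f$ is a real function on the matchings of that input.

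\begin{lemma}\label{lemma:limit}
Consider any collection of requirements. Suppose that for every $\epsilon>0$ some randomized online algorithm satisfies all of them with $-\epsilon$ in place of $0$. Then some randomized online algorithm satisfies all of them exactly. If the former algorithms are non-wasteful, the latter can be taken to be non-wasteful.
\end{lemma}

\section{Class-Fair Online Matching}\label{sec:fair}

\subsection{Linear Programming}
The benchmark for objective $j$ is the best use that it could make, in hindsight, of its own shares of the items:
\begin{align*}
  \OPT_j\ =\ \max\quad&\sum_t\sum_{a\in N_t}w^j_az_{at}\\
  \text{s.t.}\quad&\sum_{a\in N_t}z_{at}\le x_{jt}&&\text{for every item }t,\\
  &\sum_{t:\,a\in N_t}z_{at}\le1&&\text{for every agent }a,\\
  &z\ge0 .
\end{align*}
Let $W_j$ be the total $w^j$-weight of the agents matched by the algorithm.

\begin{theorem}\label{thm:general}
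Both versions of the algorithm in Theorem~\ref{thm:scheme} satisfy $\E[W_j]\ge\Gamma\cdot\OPT_j-\epsilon$ for every objective $j$. Moreover, there is a non-wasteful randomized online algorithm with $\E[W_j]\ge\Gamma\cdot\OPT_j$ for every $j$.
\end{theorem}
\begin{proof}
Fix $j$ and define the nonnegative dual variables
\[
  \alpha_a=w^j_a\big(\Gamma-D_a(T)\big),\qquad \beta_t=\max_{a\in N_t}w^j_aD_a(t),
\]
with $\beta_t=0$ if $N_t=\emptyset$. The deficits are nonincreasing. So for $a\in N_t$,
\[
  \alpha_a+\beta_t\ \ge\ w^j_a\big(\Gamma-D_a(T)+D_a(t)\big)\ \ge\ \Gamma w^j_a .
\]
Let $z$ be an optimal solution of the linear program. Properties~\ref{p:account} and~\ref{p:pay} give
\begin{align*}
  \E[W_j]&=\sum_a\alpha_a+\sum_t\sum_aw^j_aP_a(t)
  \ \ge\ \sum_a\alpha_a+\sum_tx_{jt}\beta_t-\epsilon\\
  &\ge\sum_t\sum_{a\in N_t}z_{at}(\alpha_a+\beta_t)-\epsilon
  \ \ge\ \Gamma\cdot\OPT_j-\epsilon .
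\end{align*}
The second statement follows from Property~\ref{p:nw} and Lemma~\ref{lemma:limit}.
\end{proof}

\subsection{Proportionality and Envy-Freeness}
We now take $w^j$ to be the indicator vector of the class $A_j$, and $x_{jt}=1/k$ for all $j$ and $t$. Then $W_j=V_j$ and $\OPT_j=\prop_j$. So Theorem~\ref{thm:general} gives the algorithm claimed in Theorem~\ref{thm:cprop}.

\begin{proof}[Proof of Theorem~\ref{thm:cef}]
Run the capped version. Raising one coordinate of a bundle by some amount raises $V_j^*$ by at most that amount. By concavity and Property~\ref{p:cap}, for all $j,j'$,
\begin{equation}\label{eq:envy}
  \E[V_j^*(Y_{j'})]\ \le\ V_j^*(\E[Y_{j'}])\ \le\ \prop_j+\sum_t\epsilon_t\ \le\ \prop_j+\epsilon .
\end{equation}
Also $\E[V_j]\ge\Gamma\cdot\prop_j-\epsilon$ by Theorem~\ref{thm:general}. Lemma~\ref{lemma:limit} yields an algorithm with $\E[V_j^*(Y_{j'})]\le\prop_j$ and $\E[V_j]\ge\Gamma\cdot\prop_j$ for all $j,j'$. This algorithm is $\Gamma$-CPROP and $\Gamma$-CEF.
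\end{proof}

For the efficient versions, let $\delta\in(0,\Gamma)$ and take $\epsilon=\delta/(2k)$. If class $j$ likes no item, its guarantees are trivial. Otherwise $\prop_j\ge1/k$, so $\epsilon\le(\delta/2)\prop_j$. Both versions are then $(\Gamma-\delta/2)$-CPROP. By~\eqref{eq:envy}, the CEF ratio of the capped version is at least $(\Gamma-\delta/2)/(1+\delta/2)\ge\Gamma-\delta$.

\subsection{Tightness}
It remains to prove the second statement of Theorem~\ref{thm:cprop}. The bound $1-1/e$ is known~\cite{KVV90,HHIS24}. We include the standard argument in a form that covers each fixed $k$.

Every class has $m$ agents, placed at positions $1,\dots,m$ by a uniformly random permutation, independently for each class. There are $m$ phases. In phase $r$, there arrive $k$ items, each liked by the agents of all classes at positions $r,\dots,m$. Splitting each item of phase $r$ equally among the $k$ agents at position $r$ gives a fractional matching that saturates every agent. It gives each class the bundle $(1/k,\dots,1/k)$. Hence $\prop_j=m$ for all $j$, under both versions of the definition.

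Fix the random choices of an online algorithm. Given the input up to the end of phase $r$, the remaining $m-r+1$ agents of each class are in uniformly random order. So an item of phase $r$ goes to an agent at a given position $s\ge r$ with probability at most $1/(m-r+1)$. There are only $k$ agents at each position. Therefore
\[
  \frac1{km}\sum_j\E[V_j]\ \le\ \frac1m\sum_{s=1}^m\min\Big\{1,\ \sum_{r=1}^s\frac1{m-r+1}\Big\}.
\]
As $m\to\infty$, the right side tends to $\int_0^1\min\{1,-\ln(1-z)\}\,dz=1-1/e$. The inequality remains true after averaging over the algorithm's random choices. For an $\alpha$-CPROP algorithm its left side is then at least $\alpha$. Thus $\alpha\le\Gamma$, and the proof of Theorem~\ref{thm:cprop} is complete.

\section{Multiway Online Correlated Selection}\label{sec:ocs}

In this section we prove Theorem~\ref{thm:ocs}.

\subsection{Algorithm}
We treat the elements as agents and create one objective for each element $a$, namely the indicator vector of $a$. Round $t$ becomes an item with $N_t=\{a:x_{at}>0\}$, and the share of the objective of $a$ is $x_{at}$. We run the plain version of the algorithm in Theorem~\ref{thm:scheme} and select the winner of the item. If there is no winner, we select an arbitrary element and ignore this choice afterwards. Such extra selections can only decrease the left side of~\eqref{eq:ocs}.

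\subsection{Analysis}
Fix an element $a$ and drop it from the notation. Let $F_t$ be the probability that it is free after round $t$, and put $K_t=F_t-D(t)$. By Property~\ref{p:account},
\[
  K_t=\frac1e-\sum_{s\le t}P(s)\qquad\text{and}\qquad K_t\ge0 .
\]
Property~\ref{p:pay} gives $P(t)\ge x_tD(t)-\epsilon_t$. This also holds when $x_t=0$, since $P(t)\ge0$. Substituting $P(t)=K_{t-1}-K_t$ and $D(t)=F_t-K_t$, we obtain
\[
  x_tF_t\ \le\ K_{t-1}-(1-x_t)K_t+\epsilon_t .
\]
Let $\Delta_t=\prod_{s\le t}(1-x_s)$, with $\Delta_0=1$. We multiply by $\Delta_{t-1}\le1$ and sum over $t$. The terms involving $K$ telescope:
\[
  \sum_{t=1}^Tx_t\Delta_{t-1}F_t\ \le\ K_0-\Delta_TK_T+\epsilon\ \le\ \frac1e+\epsilon .
\]
Lemma~\ref{lemma:limit} removes the term $\epsilon$, which proves~\eqref{eq:ocs}.

To see that the constant is optimal, take $n$ elements and $n$ rounds in which all masses are $1/n$. At most $t$ elements are selected in the first $t$ rounds. So for any scheme, the average over the elements of the left side of~\eqref{eq:ocs} is at least
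\[
  \sum_{t=1}^n\frac1n\Big(1-\frac1n\Big)^{t-1}\Big(1-\frac tn\Big)=\Big(1-\frac1n\Big)^n .
\]
The equality holds because the $t$-th term equals $\frac tn(1-\frac1n)^t-\frac{t-1}n(1-\frac1n)^{t-1}$. The right side tends to $1/e$, which completes the proof of Theorem~\ref{thm:ocs}.

\appendix
\section{Missing Proofs in Section~\ref{sec:scheme}}

\begin{proof}[Proof of Lemma~\ref{lemma:hedge}]
Let $Z_r=\sum_{\ell\in\calL}\exp(-\eta\sum_{q\le r}\xi^q_\ell)$, so that $Z_0=|\calL|$. By Hoeffding's lemma, a random variable $X\in[-1,1]$ satisfies $\E[e^{-\eta X}]\le\exp(-\eta\E[X]+\eta^2/2)$. Hence
\[
  \frac{Z_r}{Z_{r-1}}=\sum_\ell\lambda^r_\ell\,e^{-\eta\xi^r_\ell}\ \le\ \exp\Big(-\eta\langle\lambda^r,\xi^r\rangle+\frac{\eta^2}2\Big).
\]
Multiplying over $r$, we find that for every $\ell$,
\[
  \exp\Big(-\eta\sum_r\xi^r_\ell\Big)\ \le\ Z_R\ \le\ |\calL|\exp\Big(-\eta\sum_r\langle\lambda^r,\xi^r\rangle+\frac{\eta^2R}2\Big).
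\]
Taking logarithms and dividing by $-\eta R$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:limit}]
A randomized online algorithm induces, for each finite input $I$, a distribution $\pi_I$ on the finite set of matchings of $I$. These distributions are \emph{consistent}: if $I$ is a prefix of $I'$, then restricting a sample of $\pi_{I'}$ to the items of $I$ gives a sample of $\pi_I$.

Conversely, every consistent family is induced by an online algorithm. When the input so far is $I$, the algorithm assigns the last item according to $\pi_I$, conditioned on the assignments it has already made. By consistency and induction on the length of $I$, its matching has distribution $\pi_I$.

The consistent families form a closed subset of a product of finite-dimensional simplices, so by Tychonoff's theorem they form a compact space. Let $\mathcal K_\epsilon$ be the set of consistent families that satisfy all the requirements with $-\epsilon$ in place of $0$. In the non-wasteful case, we also demand that every $\pi_I$ gives probability $0$ to the matchings that waste an item. Each condition is closed and involves a single $\pi_I$, so $\mathcal K_\epsilon$ is compact. These sets are nonempty by assumption, and they shrink as $\epsilon$ decreases. Their intersection is therefore nonempty, and any family in it gives the desired algorithm.
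\end{proof}

\end{document}
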